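\documentclass[pra]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{Ground state blind quantum computation with communicating servers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morimae, Dunjko and Kashefi showed that a classical client can run a blind computation in the gapped ground space of Affleck-Kennedy-Lieb-Tasaki (AKLT) chains, using two servers that share Bell pairs and never communicate. They asked whether this assumption can be relaxed. We remove both of its parts. Our servers share nothing initially and are joined by a quantum link that carries at most $\Lambda$ qubits, for any sufficiently large $\Lambda$. With security parameter $\kappa$, honest servers send $O(\kappa+\log\Lambda)$ qubits per hidden rotation. Cheating servers that use the whole link, with unlimited entanglement and computing power, gain an advantage of at most $2^{1-\kappa}$ per rotation. No computational assumption or trusted party is needed, and for decision problems the protocol can be made verifiable. We also give a gap-protected, perfectly blind single-server protocol in which the client sends one qubit per rotation.
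\end{abstract}
\maketitle

\section{Introduction}

Most users of large quantum computers will have to rent them. Blind quantum computation lets a client (Alice) do so without showing the server (Bob) her input, her algorithm or her output. For classical computing on encrypted data, unconditional security meets complexity-theoretic obstacles~\cite{AFK}. In the quantum case it is possible when Alice has a small quantum device~\cite{Childs}. A source of single qubits is enough~\cite{BFK,Broadbent}, and so is a single-qubit detector~\cite{MFmeasure}.

A completely classical Alice is harder to serve. With one server, the known protocols assume hard computational problems~\cite{MahadevFHE,BK} or a bound on the server's memory~\cite{MM}, and there is evidence against unconditional security~\cite{ACGK}. With several servers, unconditional blindness and even verification are possible~\cite{BFK,MFdistill,RUV,McKague,CGJV}. These protocols require the servers to share entanglement and to be isolated from each other. In the double-server protocol of Ref.~\cite{BFK}, for example, a few bits passed between the servers reveal a computational angle modulo $\pi$. Isolation has been weakened by adding a trusted center~\cite{Liang}, or by adding servers and allowing only some of them to talk after the computation~\cite{Sano}. Leakage between provers has also been studied for multi-prover proof systems~\cite{AHL}.

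A further goal is to compute in the ground space of a gapped Hamiltonian, as Brennen and Miyake did with AKLT chains~\cite{AKLT,BM}. Morimae, Dunjko and Kashefi (MDK) gave two blind versions of that scheme~\cite{MDK}. In their single-server protocol Alice sends four-qubit states, and the gap protection is lost. In their double-server protocol Alice is classical and the protection is kept, but the servers must share Bell pairs and have no channel between them. MDK left open whether this assumption can be relaxed, and whether a single server can enjoy the protection.

In this paper we answer both questions. Consider a computation with $G$ hidden rotations and a security parameter $\kappa\ge1$.

In our single-server protocol, Alice sends one qubit per rotation and Bob keeps the register in plain AKLT chains. Blindness is perfect. This protocol combines the methods of Refs.~\cite{BM,Broadbent}, and we need it mainly as a component. Gap protection with one server was already available to a client who measures~\cite{MFmeasure}.

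Our main result is the double-server protocol. Alice is classical. The servers, Bob1 and Bob2, share no entanglement, and a link between them can carry $\Lambda$ qubits in total. For an absolute constant $C$ and every $\Lambda\ge CG(\kappa+\log G)$, we prove the following.
\begin{itemize}
\item Honest servers send $O(G(\kappa+\log\Lambda))\le\Lambda$ qubits, and the register stays in the AKLT ground space. The honest parties run in time polynomial in $\Lambda$, $\kappa$ and the circuit size.
\item Cheating servers may share any entangled state, have unlimited computing power, and spend all $\Lambda$ qubits interactively, during or after the protocol. They distinguish two computations with advantage at most $2G\,2^{-\kappa}$.
\item With a polynomial increase in $G$, Alice can also verify the answer to any problem in BQP.
\end{itemize}
To our knowledge, this is the first unconditionally blind protocol for a classical client and two servers that needs neither isolation, nor prior entanglement, nor a trusted party.

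The difficulty is that cheating servers can spend the capacity meant for the honest protocol on an attack. Running the protocol must therefore be cheaper than breaking it. Alice secret-shares between the servers the table of a function that is either one-to-one or two-to-one. One short quantum message evaluates it in superposition and produces a qubit whose basis depends on the case. Finding out which case holds takes far more communication.

Several ingredients are borrowed. Preparing a qubit in a hidden basis from such functions is due to Refs.~\cite{BCMVV,Mahadev}. Bartusek and Khurana showed that this primitive implies blind delegation and verification against computationally bounded servers~\cite{BK}. Malavolta and Mour obtained a related primitive from a memory bound~\cite{MM}, which we do not impose. Our hiding proof adapts the polynomial method for collision problems~\cite{AS,Zhandry} and its transfer to communication complexity~\cite{Razborov,Sherstov,SZ,LS}. The choice of a collision problem was suggested by its use in conditional disclosure of secrets~\cite{AARV}. Our verification test is that of Natarajan and Zhang~\cite{NZ}, whose analysis we redo for bounded communication.

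Section~\ref{s:review} reviews computation on AKLT chains. Sections~\ref{s:single} and~\ref{s:singleblind} give the single-server protocol and its blindness, and Secs.~\ref{s:double} and~\ref{s:doubleblind} do the same for two servers. Section~\ref{s:verify} adds verification, and Sec.~\ref{s:disc} discusses limitations. Logarithms are in base two.

\section{Quantum computation on AKLT chains}
\label{s:review}

The AKLT Hamiltonian on $L$ spin-1 particles is $H_L=\sum_{j=1}^{L-1}P_{j,j+1}$, where $P_{j,j+1}$ projects two neighbors onto total spin 2. Its ground energy is zero, and its nonzero eigenvalues are at least a constant $\gamma>0$ independent of $L$~\cite{AKLT,FNW}.

Let $|x\rangle,|y\rangle,|z\rangle$ be the Cartesian basis of a spin 1, so that $S^\mu|\mu\rangle=0$. Attach a spin $1/2$ to the far end of the chain, and define the isometry
\[
V_L|\psi\rangle=3^{-L/2}\sum_{\mu_1,\dots,\mu_L}|\mu_1\dots\mu_L\rangle\otimes\sigma_{\mu_L}\cdots\sigma_{\mu_1}|\psi\rangle .
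\]
The product $\sigma_\nu\sigma_\mu$ has no symmetric traceless part in $(\mu,\nu)$, so every $P_{j,j+1}$ annihilates the range of $V_L$. If we add the spin-$3/2$ projector on the last two particles, the ground space is exactly this range~\cite{BM}. It can thus be reached by cooling. We call $|\psi\rangle$ the edge qubit. It is the state in the correlation space of Ref.~\cite{GE}.

The isometry satisfies
\begin{equation}\label{e:rec}
V_L|\psi\rangle=\frac1{\sqrt3}\sum_\mu|\mu\rangle\otimes V_{L-1}\sigma_\mu|\psi\rangle .
\end{equation}
Switching off the first bond does not change the state, because every term annihilates it. We then say that the first spin is released. By Eq.~(\ref{e:rec}), whatever is done to that spin, the others remain in the range of $V_{L-1}$.

Write $\Pi^\mu_j=(I+(-1)^j\sigma_\mu)/2$ and $R_\mu(\phi)=\Pi^\mu_0+e^{i\phi}\Pi^\mu_1$. Also write $|+_\phi\rangle=(|0\rangle+e^{i\phi}|1\rangle)/\sqrt2$. Let $(\mu,\mu',\mu'')$ be $(z,x,y)$ or $(x,y,z)$. To \emph{tap} a chain along $\mu$, Bob releases spins one by one and measures $(S^\mu)^2$ on each, until he obtains 1.

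\begin{lemma}\label{l:tap}
Each trial succeeds with probability $2/3$, independently of the state. After $\nu$ failures and one success, the last released spin and the remaining chain are in the state
\[
\sum_{j=0}^1|\tilde\jmath\rangle\otimes V_{L-\nu-1}\,\sigma_{\mu'}\sigma_\mu^{\nu}\,\Pi_j^\mu|\psi\rangle,
\qquad
|\tilde\jmath\rangle=\frac{|\mu'\rangle+i(-1)^j|\mu''\rangle}{\sqrt2}.
\]
\end{lemma}
{\bf Proof:} By Eq.~(\ref{e:rec}), the outcome 0 has probability $1/3$ and applies $\sigma_\mu$. The outcome 1 keeps the terms $\mu'$ and $\mu''$. In these, substitute $\sigma_{\mu''}=i\sigma_{\mu'}\sigma_\mu$ and $\sigma_\mu=\Pi_0^\mu-\Pi_1^\mu$. $\blacksquare$

The lemma also holds when the edge qubit is entangled with other systems. We call the span of $|\tilde0\rangle,|\tilde1\rangle$ the tapped qubit. It gives three operations, each followed by a Pauli byproduct that Bob knows.
\begin{itemize}
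\item Measuring the tapped qubit in its computational basis measures $\sigma_\mu$ on the edge qubit.
\item Applying $R_z(\phi)$ to the tapped qubit and measuring it in the basis $|\pm\rangle$ applies $R_\mu(\phi)$ to the edge qubit.
\item Tapping two chains along $z$, applying $CZ$ to the tapped qubits and measuring both in the basis $|\pm\rangle$ applies $CZ$ to the edge qubits.
\end{itemize}

Finally, to \emph{inject} $|+_\phi\rangle$ into a qubit, apply a CNOT from that qubit to $|+_\phi\rangle$ and measure the target. The outcome $s$ is uniformly random, and the control undergoes $R_z((-1)^s\phi)$ up to a phase.

\section{Single-server protocol}
\label{s:single}

\subsection{Layouts}

Alice and Bob agree on a public \emph{layout}, which is a list of slots on $M$ wires. A slot is either a $CZ$ gate or a rotation $R_\mu(\theta)$ with
\[
\theta=(p+2c)\pi/4 .
\]
The wire, the axis $\mu\in\{x,z\}$ and the parity $p\in\{0,1\}$ are public. The number $c\in\{0,1,2,3\}$ is Alice's secret. We denote the number of rotation slots by $G$.

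Layouts can hide arbitrary Clifford$+T$ circuits. Three slots of parity 0, with axes $z,x,z$, give any one-qubit Clifford gate. Two $CZ$ slots with such gates around and between them give either the identity or a CNOT, since $CZ(I\otimes R_x(\pi/2))CZ$ is a CNOT up to one-qubit Clifford gates. For an optional $T$ gate, apply an optional CNOT onto an ancilla in $|0\rangle$, then $R_z(\pi/4)$ to the ancilla, then the optional CNOT again. Hence all nearest-neighbor circuits of width $w$ and depth $D$ fit into one layout with $M=2w$ and $O(wD)$ slots. Classical inputs are included in the circuit.

\subsection{Blind computation protocol}

Each wire is the edge qubit of one chain. The edge qubits are always in a state $F|\Psi\rangle$, where $|\Psi\rangle$ is the ideal state and $F$ is a Pauli operator that Alice tracks.

\medskip
\noindent{\bf Protocol 1: Blind computation}
\begin{itemize}
\item[(I)] Bob cools $M$ chains of length $L$ and measures $\sigma_z$ on each edge qubit. He reports the outcomes and byproducts, which fix $F$ with $|\Psi\rangle=|0\dots0\rangle$.
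\item[(II)] At a $CZ$ slot, Bob applies the gate and reports the byproduct. Alice updates $F$.
\item[(III)] At a rotation slot, let $u=1$ if $F$ anticommutes with $\sigma_\mu$ on that wire, and $u=0$ otherwise. Alice sets $k=c+up \bmod 2$.
\begin{itemize}
\item[(a)] She draws a fresh random bit $r$ and sends $|+_\phi\rangle$ with $\phi=k\pi/2+r\pi$.
\item[(b)] Bob taps the chain along $\mu$. He applies $R_z(p\pi/4)$ to the tapped qubit, injects $|+_\phi\rangle$ into it with outcome $s$, and measures it in the basis $|\pm\rangle$. He reports $s$ and the byproduct. Alice updates $F$.
\end{itemize}
\item[(IV)] Bob measures $\sigma_z$ on the output wires and reports the outcomes. Alice corrects them using $F$.
\end{itemize}
In all our protocols Alice keeps to a fixed schedule and replaces missing or malformed reports by a default value. She does not announce her output or any decision to abort.

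\subsection{Ground state computing}

\begin{theorem}\label{t:correct}
Suppose that Bob is honest, that each chain is tapped at most $t$ times, and that $L\ge2t$. Except with probability $Me^{-L/18}$ no chain runs out of spins, and in that case Alice's output has exactly the correct distribution. At all times the unreleased spins of each chain are in the ground space of their AKLT Hamiltonian, which has gap at least $\gamma$ and does not depend on any secret.
\end{theorem}
{\bf Proof:} A rotation slot applies $R_\mu(\phi')$ with $\phi'=p\pi/4+(-1)^s\phi$, followed by a byproduct. Up to a phase, $R_\mu(\phi')F=FR_\mu((-1)^u\phi')$. Since $\phi\equiv k\pi/2\pmod\pi$,
\[
(-1)^u\phi'\equiv \frac{p\pi}4-\frac{up\pi}2+\frac{k\pi}2\equiv\theta\pmod\pi .
\]
The remaining factor is $I$ or $R_\mu(\pi)=\sigma_\mu$. Alice knows which, and absorbs it into $F$. A $CZ$ gate maps Pauli operators to Pauli operators. So the form $F|\Psi\rangle$ is maintained for every sequence of trial outcomes.

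By Lemma~\ref{l:tap} the trials are independent of each other and of the state. Hoeffding's inequality bounds the probability of fewer than $L/2$ successes in $L$ trials by $e^{-L/18}$. The last claim follows from Eq.~(\ref{e:rec}). $\blacksquare$

MDK argued that a single server would need a Hamiltonian with exponentially many ground states along each chain. That argument concerns a resource into which all the secret angles have been built. Here the chains are unrotated, and each secret qubit is used up when it arrives.

\section{Blindness of the single-server protocol}
\label{s:singleblind}

\begin{defn}
A single-server protocol is perfectly blind if, for every behavior of Bob, his final state is the same for all circuits with a given layout.
\end{defn}

\begin{theorem}
Protocol 1 is perfectly blind.
\end{theorem}
{\bf Proof:} Alice's only messages are $G$ qubits. The last bit $r$ affects no message except the last qubit. Averaging over it turns that qubit into $I/2$, whatever $k$ is, and uncorrelated with everything else. Replace the qubit by $I/2$. Now the previous bit $r$ affects only its own qubit, and the argument repeats. In the end Bob receives $G$ maximally mixed qubits. $\blacksquare$

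\section{Double-server protocol}
\label{s:double}

Alice is now classical and has a private channel to each server. She runs Protocol 1 with Bob1, but step (IIIa) is replaced by Protocol 2 below. That protocol must leave Bob1 with a state $|+_\phi\rangle$, where Alice knows $\phi$ and $\phi\equiv k\pi/2\pmod\pi$. Theorem~\ref{t:correct} used nothing more about step (IIIa).

\subsection{Shared tables}

Given $\Lambda$ and $\kappa$, choose an integer $d\ge\kappa+3$. Let $q=2^m$ be the smallest power of two with $q\ge16d^5$, and set
\begin{equation}\label{e:par}
N=\frac q2,\qquad
\ell=\Big\lceil\frac{\kappa+3}{\log d}\Big\rceil,\qquad
\beta=8+2\Big\lceil\frac{2\Lambda}{dm}\Big\rceil .
\end{equation}
Note that $\ell\le\kappa+3\le q$. Let $[N]=\{0,\dots,N-1\}$ and $\Omega=\{0,1\}\times[N]$, so that $|\Omega|=q$. A \emph{table} is a function $f:\Omega\to\F_q$. We use two distributions on tables.
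\begin{itemize}
\item Under $\mathcal D_0$, $f$ is a uniformly random bijection.
\item Under $\mathcal D_1$, $f(c,x)=g(\pi_c(x))$. Here $g:[N]\to\F_q$ is a uniformly random injection, and $\pi_0,\pi_1$ are uniformly random permutations of $[N]$, all independent.
\end{itemize}
To \emph{share} a table, Alice draws independent uniform vectors $a_\omega,b_\omega\in\F_q^\beta$ for each $\omega\in\Omega$ and sets
\[
w_\omega=f(\omega)+\langle a_\omega,b_\omega\rangle ,
\]
where $\langle\cdot,\cdot\rangle$ is the dot product over $\F_q$. She sends $(a,w)$ to Bob1 and $b$ to Bob2. To \emph{encode} a bit $k$, she draws random bits $k_1,\dots,k_\ell$ with parity $k$, and shares $\ell$ independent tables $f_i\sim\mathcal D_{k_i}$.

\subsection{Blind state preparation}

\noindent{\bf Protocol 2: Preparation of $|+_\phi\rangle$ by a classical client}
\begin{itemize}
\item[(I)] Alice sends a fresh encoding of $k$.
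\item[(II)] For each of the $\ell$ tables, the servers do the following.
\begin{itemize}
\item[(a)] Bob2 prepares $q^{-1/2}\sum_{(c,x)\in\Omega}|c\rangle|x\rangle|b_{c,x}\rangle$ and sends it to Bob1.
\item[(b)] Bob1 coherently computes $w_{c,x}+\langle a_{c,x},b_{c,x}\rangle=f(c,x)$ into a new register, taking $b_{c,x}$ from the received state. He measures the new register and obtains $y$.
\item[(c)] He measures all received qubits except the first in the basis $|\pm\rangle$, and obtains a string $e$. He reports $y$ and $e$.
\item[(d)] He applies $R_z(-\pi/2)$ and then a Hadamard gate to the first qubit.
\end{itemize}
\item[(III)] Bob1 injects the last $\ell-1$ of the resulting qubits into the first, and reports the outcomes $s_2,\dots,s_\ell$.
\end{itemize}
Step (III) is the phase-merging procedure of Ref.~\cite{DKL}.

\begin{theorem}\label{t:cost}
With honest servers, the double-server protocol satisfies the conclusions of Theorem~\ref{t:correct}. For each rotation slot, Bob2 sends Bob1
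\[
Q=\ell(\beta+1)m=O(\kappa+\log d+\kappa\Lambda/d)
\]
qubits, and Alice sends each server at most $32d^5Q$ bits. There is a constant $C$ such that, if $\Lambda\ge CG(\kappa+\log G)$, each of the following choices gives $GQ\le\Lambda$.
\begin{itemize}
\item[(a)] $d=\Lambda+\kappa+3$. Then $Q=O(\kappa+\log\Lambda)$.
\item[(b)] $d=8G(\kappa+3)$. Then Alice sends $\Lambda\cdot\mathrm{poly}(G,\kappa)$ bits in total.
\end{itemize}
\end{theorem}
{\bf Proof:} If $k_i=0$, then $y$ has one preimage $(c,x)$, and the first qubit is $|c\rangle$. If $k_i=1$, then $y$ has two preimages, $(0,x_0)$ and $(1,x_1)$. Let $v_c$ be the bit string $(x_c,b_{c,x_c})$. After step (IIc) the first qubit is proportional to $|0\rangle+(-1)^{e\cdot(v_0\oplus v_1)}|1\rangle$.

The gate in step (IId) conjugates $\sigma_z$ to $\sigma_x$ and $\sigma_x$ to $\sigma_y$. In both cases it therefore yields $|+_{\phi_i}\rangle$ with $\phi_i\equiv k_i\pi/2\pmod\pi$. Alice computes $\phi_i$ from $y$, $e$ and her tables. Step (III) yields $|+_\phi\rangle$ with
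\[
\phi=\phi_1+\sum_{i\ge2}(-1)^{s_i}\phi_i\equiv k\pi/2\pmod\pi .
\]

Each of Bob2's $\ell$ states has $(\beta+1)m$ qubits, and Alice's longer message has $qQ$ bits, where $q<32d^5$. Equation~(\ref{e:par}) gives $Q\le11\ell m+4\ell\Lambda/d$ and $\ell m=O(\kappa+\log d)$. This gives (a), and $GQ\le\Lambda$ follows for large enough $C$. In case (b) it gives $GQ\le O(G(\kappa+\log G))+\Lambda/2$. $\blacksquare$

Every step uses a circuit of size polynomial in the length of Alice's messages. The protocol also runs in the setting of MDK, with Bell pairs and no link. Bob2 then teleports his states and Alice relays the corrections, which are counted in $\Lambda$.

\section{Blindness of the double-server protocol}
\label{s:doubleblind}

\begin{defn}
In a $\Lambda$-strategy, the servers start from an arbitrary joint state. Each applies arbitrary quantum operations to his own registers and to the messages he receives, and sends Alice arbitrary reports. The servers send each other at most $\Lambda$ qubits in total, during or after the protocol. A classical bit counts as a qubit. The times and directions of these transmissions are fixed in advance by the strategy, as on a clocked link. Finally one server outputs a bit.

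A protocol is $(\Lambda,\epsilon)$-blind if, for every $\Lambda$-strategy and any two circuits with the same layout, the probabilities of the output 1 differ by at most $\epsilon$.
\end{defn}
The final measurement is arbitrary, so $\epsilon$ bounds the trace distance between the two final states of either server.

We need three lemmas. The first says that bounded communication sees only a few table entries at a time. Fix a $\Lambda$-strategy whose only input is the shares of $\ell$ tables. Regard the tables as one vector $f\in\F_q^{\ell q}$, and let $p(f)$ be the probability of the output 1, averaged over the sharing. This defines $p$ for every $f$, and $0\le p\le1$. The characters of $\F_q^{\ell q}$ are
\[
\chi_s(f)=(-1)^{\mathrm{tr}\sum_is_if_i},
\]
where $\mathrm{tr}:\F_q\to\F_2$ is the field trace. Let $|s|$ be the number of nonzero entries of $s$.

\begin{lemma}\label{l:fourier}
We have $p=p_0+p_1$, where $p_0$ is a real linear combination of characters with $|s|\le d$, and $\|p_1\|_\infty\le2^{-\kappa-3}$.
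\end{lemma}
{\bf Proof:} Add Bell pairs to the initial state and replace each transmitted qubit by teleportation. The servers then exchange a classical transcript $\tau$ of at most $2\Lambda$ bits. For fixed $\tau$, each server applies a trace-non-increasing map that depends only on $\tau$ and his own share. With $|\Phi\rangle$ a purification of the initial state, the probability of the output 1 is therefore
\[
\sum_\tau\langle\Phi|A_{\tau,a,w}\otimes B_{\tau,b}|\Phi\rangle,
\qquad 0\le A_{\tau,a,w},B_{\tau,b}\le I .
\]

When $f$ is uniform, $a$, $b$ and $w$ are independent and uniform. So the Fourier coefficient $\hat p(s)=\E_f\,p(f)\chi_s(f)$ is a sum of at most $4^\Lambda$ terms
\[
\E_{a,b}\,K_{a,b}\langle\xi_a|\zeta_b\rangle,
\qquad K_{a,b}=(-1)^{\mathrm{tr}\sum_is_i\langle a_i,b_i\rangle}.
\]
Here $|\xi_a\rangle=\E_w\chi_s(w)A_{\tau,a,w}|\Phi\rangle$ and $|\zeta_b\rangle=B_{\tau,b}|\Phi\rangle$ have norm at most 1.

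Average the vectors over those $a_i$ and $b_i$ for which $s_i=0$. In the remaining variables the exponent is a nondegenerate bilinear form over $\F_2$. Thus $K$ is a Hadamard matrix of order $D=q^{\beta|s|}$, and its operator norm is $\sqrt D$. Each term is then at most $D^{-2}\cdot\sqrt D\cdot\sqrt D\cdot\sqrt D$ in absolute value, which gives
\[
|\hat p(s)|\le4^\Lambda q^{-\beta|s|/2}.
\]

At most $(\ell q^2)^j\le q^{3j}$ characters have $|s|=j$. Let $p_1$ be the part of the Fourier series with $|s|>d$. Since $\beta/2-3\ge1+2\Lambda/(dm)$,
\[
\|p_1\|_\infty\le4^\Lambda\sum_{j>d}q^{-(\beta/2-3)j}
\le4^\Lambda q^{-(\beta/2-3)d}\le q^{-d}\le2^{-\kappa-3}.\quad\blacksquare
\]

The second lemma says that a few entries at a time are not enough to tell $\mathcal D_0$ from $\mathcal D_1$. Its interpolating distributions are those of Ref.~\cite{Zhandry}. Let $\mathcal P_d$ be the real span of the functions of one table that depend on at most $d$ entries. We give it the supremum norm over all tables.

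\begin{lemma}\label{l:poly}
Every $\varphi\in\mathcal P_d$ satisfies $|\E_{\mathcal D_0}\varphi-\E_{\mathcal D_1}\varphi|\le(2/d)\|\varphi\|_\infty$.
\end{lemma}
{\bf Proof:} Assume $\|\varphi\|_\infty=1$. For finite sets with $|Y|\le|\Gamma|$ and an integer $r\ge1$, define a distribution $\mathcal R_r(Y,\Gamma)$ on functions $Y\to\Gamma$ as follows. Draw a uniformly random function $Y\to[r]$, and give its nonempty fibers distinct random labels from $\Gamma$.

Prescribe values at $j$ points, with $i$ distinct values among them. The probability of these values is
\[
\frac{r(r-1)\cdots(r-i+1)}{r^j}\cdot\frac1{|\Gamma|(|\Gamma|-1)\cdots(|\Gamma|-i+1)} .
\]
This is a polynomial in $1/r$ of degree at most $j$. At $1/r=0$ it is the probability for a uniformly random injection. At $r=|\Gamma|$ it is the probability for a uniformly random function.

Consider two families of tables. The first is $\mathcal R_r(\Omega,\F_q)$. The second is $f(c,x)=g(h_c(x))$, where $g:[N]\to\F_q$ is a random injection and $h_0,h_1$ are drawn independently from $\mathcal R_r([N],[N])$. In each family the expectation of $\varphi$ is $P(1/r)$ for some polynomial $P$ of degree at most $d$. At $1/r=0$ the families are $\mathcal D_0$ and $\mathcal D_1$. At $r=N$ they coincide, since both are a uniformly random function $\Omega\to[N]$ followed by a random injection.

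It remains to bound $|P(1/N)-P(0)|$, given that $|P(1/r)|\le1$ for all $r$. Put $r_0=2d^2\le N$, and let $B$ be the maximum of $|P|$ on $[0,1/r_0]$. Markov's inequality for polynomials gives $|P'|\le2d^2r_0B$ on this interval. Every point of the interval is within $1/(2r_0^2)$ of some $1/r$ with $r\ge r_0$. Hence $B\le1+d^2B/r_0=1+B/2$. So $B\le2$ and $|P'|\le8d^4$, and
\[
|P(1/N)-P(0)|\le8d^4/N\le1/d .
\]
Adding the bounds for the two families proves the lemma. $\blacksquare$

\begin{lemma}\label{l:hide}
If the only input of a $\Lambda$-strategy is an encoding of $k$, then its probabilities of the output 1 for $k=0$ and $k=1$ differ by at most $2^{-\kappa}$.
\end{lemma}
{\bf Proof:} Let $\mu_k$ be the joint distribution of the $\ell$ tables, and let $\nu=(\mathcal D_0-\mathcal D_1)/2$. Expanding the tensor power shows that $\mu_0-\mu_1=2\nu^{\otimes\ell}$.

By Lemma~\ref{l:poly}, $\nu$ is a linear functional of norm at most $1/d$ on $\mathcal P_d$. By the Hahn-Banach theorem, it agrees on $\mathcal P_d$ with a signed measure $\eta$ on tables such that $\|\eta\|_1\le1/d$.

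Each character in $p_0$ is a product of $\ell$ elements of $\mathcal P_d$, one for each table. Therefore $\nu^{\otimes\ell}(p_0)=\eta^{\otimes\ell}(p_0)$. Lemma~\ref{l:fourier} gives $\|p_0\|_\infty\le2$, and Eq.~(\ref{e:par}) gives $d^{-\ell}\le2^{-\kappa-3}$. Thus
\[
|\mu_0(p)-\mu_1(p)|\le2d^{-\ell}\|p_0\|_\infty+2\|p_1\|_\infty\le6\cdot2^{-\kappa-3}.\quad\blacksquare
\]

Alice's later bits depend on her earlier tables and on Bob1's reports. The servers might try to use this as an extra channel. The next proof rules that out.

\begin{theorem}\label{t:blind}
The double-server protocol is $(\Lambda,2G\,2^{-\kappa})$-blind. The same holds for any protocol in which Alice's messages are fresh random bits and $G$ fresh encodings, sent on a fixed schedule, where each encoded bit is an arbitrary function of her secret and her past view.
\end{theorem}
{\bf Proof:} Fix the strategy and the secret. In experiment $t$, Alice encodes her true bits in the first $t$ encodings and zeros in the rest. Experiment $G$ is the real protocol, and experiment 0 does not depend on the secret.

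Experiments $t$ and $t-1$ agree until the $t$th encoding is drawn. Condition on Alice's entire view at that moment. This fixes the true $t$th bit and leaves the servers in some joint state, which is independent of the randomness of the new encoding.

In both experiments, all later messages from Alice are random bits or encodings of zero. They do not depend on the $t$th encoding or on any report. We may therefore sample them in advance and include them in the servers' joint state.

What remains is a $\Lambda$-strategy whose only input is the $t$th encoding, of the true bit in one experiment and of zero in the other. By Lemma~\ref{l:hide}, the two experiments differ by at most $2^{-\kappa}$. So the real protocol is within $G2^{-\kappa}$ of experiment 0, for every secret. $\blacksquare$

\section{Verifiability of the double-server protocol}
\label{s:verify}

\begin{theorem}\label{t:verify}
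Fix a promise problem in BQP. For every instance length $n_0$, every $\kappa$, and every $\Lambda$ above a fixed polynomial in $n_0$ and $\kappa$, there is a gap-protected double-server protocol with a classical client and no initial entanglement that has the following properties.
\begin{itemize}
\item The honest parties run in time $\mathrm{poly}(n_0,\kappa,\Lambda)$ and send $\mathrm{poly}(n_0,\kappa)\log\Lambda\le\Lambda$ qubits over the link. Alice obtains the correct answer with probability $1-O(2^{-\kappa})$.
\item Against every $\Lambda$-strategy, Alice accepts a wrong answer with probability at most $2^{-\kappa}$.
\item The protocol is $(\Lambda,2^{-\kappa})$-blind among instances of length $n_0$.
\end{itemize}
\end{theorem}

For $c\in\{0,1\}^n$, write $\sigma_X(c)=\bigotimes_j\sigma_x^{c_j}$ and $\sigma_Z(c)=\bigotimes_j\sigma_z^{c_j}$. We use the following known reduction~\cite{BL,CM}, in the form used in Refs.~\cite{MT,NZ}. From an instance one can efficiently compute a number $E$, a circuit preparing an $n$-qubit state $|\varphi\rangle$, and a Hamiltonian
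\[
H=\sum_tp_ts_t\,\sigma_{W_t}(c_t),\qquad s_t=\pm1,\quad W_t\in\{X,Z\},
\]
where $(p_t)$ is a probability distribution. For a yes instance, $\langle\varphi|H|\varphi\rangle\le E$. For a no instance, $H\ge E+g$. Here $n$ and $1/g\ge1$ are polynomials in $n_0$.

\medskip
\noindent{\bf Protocol 3: One round of the test}
\begin{itemize}
\item[(I)] Bob1 prepares $n$ Bell pairs on two registers $A$ and $B$ of edge qubits. He reports the byproducts on $A$ and keeps track of those on $B$ himself.
\item[(II)] Alice draws $t$ from $(p_t)$, a uniform $a\in\{0,1\}^n$ and a uniform sign $y$, and sets $c=c_t$. She runs the double-server protocol on $A$ and ancillas. With probability $1/2$ her circuit is (E). Otherwise it is (C) or (A), according to the parity of $a\cdot c$. All circuits use one layout.
\begin{itemize}
\item[(E)] Prepare $|\varphi\rangle$ and teleport it into $B$ by a Bell measurement with $A$. The outcome $\alpha=(u,v)$ labels the byproduct $\sigma_\alpha=\sigma_X(u)\sigma_Z(v)$.
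\item[(C)] If $a\cdot c$ is even, measure $\sigma_Z(a)$ and $\sigma_X(c)$ on $A$. The outcome is a pair of signs $\alpha=(\alpha_Z,\alpha_X)$.
\item[(A)] If $a\cdot c$ is odd, measure $(\sigma_Z(a)+y\sigma_X(c))/\sqrt2$ on $A$. The outcome is a sign $\alpha$.
\end{itemize}
\item[(III)] Alice announces a uniformly random $W\in\{X,Z\}$. Bob1 measures every qubit of $B$ in that basis and reports the string $z$, corrected for his byproducts.
\end{itemize}
The measurements in (C) and (A) have exact Clifford$+T$ circuits.

Alice gives each round a score $S$. In case (E), define the sign $\chi_t(\alpha)$ by $\sigma_\alpha^\dagger\sigma_{W_t}(c)\sigma_\alpha=\chi_t(\alpha)\sigma_{W_t}(c)$. She sets $S=4s_t\chi_t(\alpha)(-1)^{c\cdot z}$ if $W=W_t$, and $S=0$ otherwise. In the other cases she sets $S=96\lambda/g$, where the loss $\lambda$ is
\[
\begin{array}{c|cc}
&W=Z&W=X\\\hline
\text{(C)}&1-\alpha_Z(-1)^{a\cdot z}&1-\alpha_X(-1)^{c\cdot z}\\
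\text{(A)}&1-\sqrt2\,\alpha(-1)^{a\cdot z}&1-\sqrt2\,y\alpha(-1)^{c\cdot z}
\end{array}
\]
For honest servers the expected loss is zero, so $\E S=\langle\varphi|H|\varphi\rangle$.

\begin{lemma}\label{l:sound}
Suppose that step (II) is $(9\Lambda,\epsilon)$-blind with $\epsilon\le g^2/112$. For a no instance, every $\Lambda$-strategy has $\E S\ge E+g/2$.
\end{lemma}
{\bf Proof:} Including ancillas, the servers' action in step (III) is a unitary $U_W$ that uses at most $\Lambda$ qubits of communication, followed by a measurement of Bob1's answer register. Let $P_z^W$ be the resulting projectors, and put
\[
Z(a)=\sum_z(-1)^{a\cdot z}P^Z_z,\qquad X(c)=\sum_z(-1)^{c\cdot z}P_z^X .
\]
We write $Z$ and $X$ when $a$ and $c$ are fixed. For a given circuit in step (II), let $\psi_\alpha$ be the subnormalized state of the servers when Alice obtains $\alpha$, and let $\psi=\sum_\alpha\psi_\alpha$. Write $\|O\|_\psi^2=\Tr(O^\dagger O\psi)$.

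\emph{Use of blindness.} The servers can apply $Z$ or $X$, controlled by a qubit of Bob1, by running $U_W$, a local controlled phase, and $U_W^\dagger$. This costs at most $2\Lambda$ qubits. So step (II) followed by a Hadamard test of a product $O$ of at most four such observables is a $9\Lambda$-strategy. It follows that $\mathrm{Re}\,\Tr(O\psi)$ changes by at most $2\epsilon$ when Alice changes her circuit.

Define $R=XZ-(-1)^{a\cdot c}ZX$. Then $R^\dagger R=2\mp(ZXZX+XZXZ)$. Hence $\|R\|_\psi^2$ and $\Tr[(XZ+ZX)\psi]$ each change by at most $4\epsilon$.

\emph{Case (C).} The expected loss is
\[
\lambda_{a,c}=\frac14\sum_\alpha\big(\|Z-\alpha_Z\|^2_{\psi_\alpha}+\|X-\alpha_X\|^2_{\psi_\alpha}\big).
\]
We have $XZ-\alpha_X\alpha_Z=X(Z-\alpha_Z)+\alpha_Z(X-\alpha_X)$, and similarly for $ZX$. This gives $\|R\|_{\psi_\alpha}\le2\|Z-\alpha_Z\|_{\psi_\alpha}+2\|X-\alpha_X\|_{\psi_\alpha}$, and so $\|R\|_\psi^2\le32\lambda_{a,c}$.

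\emph{Case (A).} Put $B_y=(Z+yX)/\sqrt2$, so that $B_y^2=1+yR/2$. We mark the states with a superscript $y$. The expected loss is $\lambda_{a,c}=1-\E_y\sum_\alpha\alpha\Tr(B_y\psi^y_\alpha)$. Therefore
\[
\E_y\sum_\alpha\|B_y-\alpha\|^2_{\psi_\alpha^y}=2\lambda_{a,c}+\tfrac14\Tr[R(\psi^+-\psi^-)]\le2\lambda_{a,c}+\epsilon .
\]
Now $yR=2(B_y+\alpha)(B_y-\alpha)$, and $\|B_y+\alpha\|\le1+\sqrt2$. Hence $\E_y\|R\|^2_{\psi^y}\le24(2\lambda_{a,c}+\epsilon)$.

From now on $\psi_\alpha$ and $\psi$ refer to circuit (E). Changing to that circuit adds at most $4\epsilon$ to either bound. With $\bar\lambda=\E_{a,t}\lambda_{a,c_t}$, we obtain
\begin{equation}\label{e:comm}
\E_{a,t}\|R\|_\psi^2\le\Delta\equiv48\bar\lambda+28\epsilon .
\end{equation}

\emph{Case (E).} The map $J=\sum_zX(z)P_z^Z\otimes|z\rangle$ is an isometry that appends $n$ qubits. For Pauli operators on those qubits, $J^\dagger\sigma_Z(c)J=Z(c)$, and
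\[
J^\dagger\sigma_X(c)J=\sum_zP^Z_{z\oplus c}X(c)P^Z_z=\E_a(-1)^{a\cdot c}Z(a)X(c)Z(a)=X(c)+\E_a(-1)^{a\cdot c}Z(a)R .
\]
Define an $n$-qubit state by $\rho=\sum_\alpha\sigma_\alpha^\dagger\,\Tr_{\rm servers}(J\psi_\alpha J^\dagger)\,\sigma_\alpha$. The expected score in case (E) is $2\bar E$, where
\[
\bar E=\sum_tp_ts_t\sum_\alpha\chi_t(\alpha)\Tr[W_t(c_t)\psi_\alpha].
\]
Here $W_t(c_t)$ stands for $X(c_t)$ or $Z(c_t)$. The Cauchy-Schwarz inequality and Eq.~(\ref{e:comm}) give
\[
|\bar E-\Tr(H\rho)|\le\E_{a,t}\sum_\alpha\sqrt{\Tr\psi_\alpha}\;\|R\|_{\psi_\alpha}\le\sqrt\Delta\le\frac g4+\frac\Delta g .
\]
Since $\Tr(H\rho)\ge E+g$, we conclude that
\[
\E S=\bar E+\frac{48\bar\lambda}g\ge E+\frac{3g}4-\frac{28\epsilon}g\ge E+\frac g2.\quad\blacksquare
\]

\noindent{\bf Proof of Theorem~\ref{t:verify}:} Alice runs $O(\kappa/g^4)$ rounds in sequence. The test passes if the mean score is at most $E+g/4$. She runs one test for the problem and one for its complement. If exactly one passes she outputs the corresponding answer, and otherwise she aborts.

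Let $G$ be the total number of rotation slots, which is polynomial in $n_0$ and $\kappa$. Use Theorem~\ref{t:cost}(a) with $9\Lambda$ in place of $\Lambda$, and with a security parameter $\kappa'$ such that $2G\,2^{-\kappa'}\le\min(2^{-\kappa},g^2/112)$. Choose the chains long enough that they run out with probability at most $2^{-\kappa}$. This gives the stated costs. Theorem~\ref{t:blind} gives blindness, both for the whole protocol and for each round.

Conditioned on Alice's record of the earlier rounds, the servers hold some joint state. Lemma~\ref{l:sound} therefore applies to each round conditionally. Since $|S|\le232/g$, the Azuma-Hoeffding inequality shows that a test on a no instance passes with probability at most $2^{-\kappa}$. It also shows that an honest test on a yes instance fails with probability $O(2^{-\kappa})$. A wrong answer requires a test on a no instance to pass. $\blacksquare$

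\section{Discussion}
\label{s:disc}

We have shown that ground state blind computation with a classical client does not require isolated or pre-entangled servers. Any sufficiently large known bound on their communication is enough, and honest servers use an amount that is logarithmic in that bound.

Alice's messages must grow with $\Lambda$, and this appears to be unavoidable. Suppose that a protocol were $(\Lambda,\epsilon)$-blind while the whole conversation between Alice and Bob2 had at most $\Lambda$ bits. Bob2 could relay that conversation, and Bob1 could then act as an arbitrary single server. Merging the servers would give an unconditionally blind single-server protocol with a classical client. No such protocol is known, and Ref.~\cite{ACGK} gives evidence against one. Barring such a protocol, the linear dependence on $\Lambda$ in Theorem~\ref{t:cost}(b) is optimal. We have not optimized the polynomial factors.

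The results have three limitations. First, the bound $\Lambda$ must continue to hold after the computation, as isolation must in the earlier double-server protocols. Second, we prove stand-alone security and make no claim about composability. Third, gap protection has the meaning it has in Refs.~\cite{BM,MDK}: excitations of the unreleased chains cost a constant energy. It does not cover released spins, the qubits handled in Protocol 2, or logical errors at the edge, so it is not fault tolerance.

Two questions remain. One is whether Alice's communication can be reduced to $\Lambda+\mathrm{poly}(G,\kappa)$ bits per server. The other is whether the protocol can be made fault tolerant when the link is noisy.

\begin{thebibliography}{99}
\bibitem{AFK} M. Abadi, J. Feigenbaum, and J. Kilian, J. Comput. Syst. Sci. {\bf39}, 21 (1989).
\bibitem{Childs} A. M. Childs, Quantum Inf. Comput. {\bf5}, 456 (2005).
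\bibitem{BFK} A. Broadbent, J. Fitzsimons, and E. Kashefi, Universal blind quantum computation, FOCS 2009.
\bibitem{Broadbent} A. Broadbent, Can. J. Phys. {\bf93}, 941 (2015).
\bibitem{MFmeasure} T. Morimae and K. Fujii, Phys. Rev. A {\bf87}, 050301(R) (2013).
\bibitem{MahadevFHE} U. Mahadev, Classical homomorphic encryption for quantum circuits, FOCS 2018.
\bibitem{BK} J. Bartusek and D. Khurana, arXiv:2411.04234.
\bibitem{MM} G. Malavolta and T. Mour, arXiv:2505.23978.
\bibitem{ACGK} S. Aaronson, A. Cojocaru, A. Gheorghiu, and E. Kashefi, Complexity-theoretic limitations on blind delegated quantum computation, ICALP 2019.
\bibitem{MFdistill} T. Morimae and K. Fujii, Phys. Rev. Lett. {\bf111}, 020502 (2013).
\bibitem{RUV} B. W. Reichardt, F. Unger, and U. Vazirani, Nature {\bf496}, 456 (2013).
\bibitem{McKague} M. McKague, Theory Comput. {\bf12}(3), 1 (2016).
\bibitem{CGJV} A. Coladangelo, A. B. Grilo, S. Jeffery, and T. Vidick, Verifier-on-a-leash, EUROCRYPT 2019.
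\bibitem{Liang} M. Liang, arXiv:1508.07778.
\bibitem{Sano} Y. Sano, arXiv:2106.05537.
\bibitem{AHL} V. R. Asadi, A. Hasegawa, and F. Le Gall, arXiv:2605.09872.
\bibitem{AKLT} I. Affleck, T. Kennedy, E. H. Lieb, and H. Tasaki, Commun. Math. Phys. {\bf115}, 477 (1988).
\bibitem{BM} G. K. Brennen and A. Miyake, Phys. Rev. Lett. {\bf101}, 010502 (2008).
\bibitem{MDK} T. Morimae, V. Dunjko, and E. Kashefi, Ground state blind quantum computation on AKLT state, arXiv:1009.3486.
\bibitem{BCMVV} Z. Brakerski, P. Christiano, U. Mahadev, U. Vazirani, and T. Vidick, A cryptographic test of quantumness and certifiable randomness from a single quantum device, FOCS 2018.
\bibitem{Mahadev} U. Mahadev, arXiv:1804.01082.
\bibitem{AS} S. Aaronson and Y. Shi, J. ACM {\bf51}, 595 (2004).
\bibitem{Zhandry} M. Zhandry, How to construct quantum random functions, FOCS 2012; Quantum Inf. Comput. {\bf15}, 557 (2015).
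\bibitem{Razborov} A. A. Razborov, Izv. Math. {\bf67}, 145 (2003).
\bibitem{Sherstov} A. A. Sherstov, SIAM J. Comput. {\bf40}, 1969 (2011).
\bibitem{SZ} Y. Shi and Y. Zhu, Quantum Inf. Comput. {\bf9}, 444 (2009).
\bibitem{LS} N. Linial and A. Shraibman, Random Struct. Algorithms {\bf34}, 368 (2009).
\bibitem{AARV} B. Applebaum, B. Arkis, P. Raykov, and P. N. Vasudevan, Conditional disclosure of secrets: amplification, closure, amortization, lower-bounds, and separations, CRYPTO 2017.
\bibitem{NZ} A. Natarajan and T. Zhang, arXiv:2303.01545.
\bibitem{FNW} M. Fannes, B. Nachtergaele, and R. F. Werner, Commun. Math. Phys. {\bf144}, 443 (1992).
\bibitem{GE} D. Gross and J. Eisert, Phys. Rev. Lett. {\bf98}, 220503 (2007).
\bibitem{DKL} V. Dunjko, E. Kashefi, and A. Leverrier, Phys. Rev. Lett. {\bf108}, 200502 (2012).
\bibitem{BL} J. D. Biamonte and P. J. Love, arXiv:0704.1287.
\bibitem{CM} T. Cubitt and A. Montanaro, arXiv:1311.3161.
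\bibitem{MT} T. Morimae and Y. Takeuchi, arXiv:2008.05033.
\end{thebibliography}
\end{document}
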